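\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\eps{\varepsilon}
\def\ovr{\overline}
\def\bd{\partial}
\def\sm{\setminus}
\def\sbs{\subset}
\def\Om{\Omega}
\def\Si{\Sigma}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}

\begin{document}
\title{Polynomially convex graphs without the Mergelyan property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a compact complex surface in $\C^3$ with $C^\infty$ pseudoconvex
boundary which is polynomially convex but does not have the Mergelyan
property. A holomorphic function on it, smooth up to the boundary, cannot be
approximated by functions holomorphic on its neighborhoods even in $L^1$. The
surface is a graph over a worm domain. For all rotation invariant graphs over
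this domain we show that holomorphic convexity is decided by the zeros of a
function of one variable, and approximation on the convex ones by its inner
factor. We also show that the Baouendi--Treves approximation theorem has no
global version on polynomially convex sets.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a compact set in $\C^n$. Denote by $H(K)$ the uniform closure on
$K$ of the functions holomorphic near $K$, and by $H_{loc}(K)$ the set of
continuous functions which admit such an approximation on a neighborhood in
$K$ of each point. Poletsky \cite{Po} proved that if $K$ has a basis of Stein
neighborhoods, then so does the graph of every locally approximable mapping of
$K$ into a complex manifold. This reduces the approximation of such mappings
to the scalar question whether $H_{loc}(K)=H(K)$.

For general $K$ the answer is negative by Kallin's example \cite{Ka}, and Izzo
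\cite{Iz} has built nonlocal algebras with smooth generators on manifolds. The
sets met in complex geometry, however, have a complex structure of constant
rank: they are complex manifolds with boundary or CR manifolds. For these,
with smooth data, there is good evidence that convexity might be enough.
Sibony and Wermer \cite{SW} proved that if the closure of a smoothly bounded
strongly pseudoconvex domain $D$ is embedded by a mapping of class
$A^\infty(D)$ and the image is polynomially convex, then polynomials are dense
in $A(D)$. Smooth CR functions can be approximated when one has Stein
neighborhoods of controlled size on which to solve the $\ovr\bd$-equation (see
\cite{HW}, \cite{Fr} and the survey \cite{FFW}). Sibony
\cite[Problem 5.1.2]{BFGK} asked whether a basis of Stein neighborhoods alone
suffices for the approximation of $A^\infty(D)$ on a smoothly bounded
pseudoconvex domain $D$. Here $A(D)$ and $A^\infty(D)$ consist of the
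holomorphic functions which are continuous, respectively $C^\infty$, up to the
boundary.

We show that smoothness and convexity together are not enough.
\begin{enumerate}
\item There are a smoothly bounded pseudoconvex domain $W\sbs\C^2$ and
$G,f\in A^\infty(W)$ such that the graph $K\sbs\C^3$ of $G$ over $\ovr W$ is
polynomially convex, while $f$ is not a limit of functions holomorphic near
$K$, even in $L^1(W)$ (Theorem \ref{T:main}). So the Sibony--Wermer theorem
fails for weakly pseudoconvex domains.
\item There are a real analytic Levi-flat hypersurface in $\C^3$, a $C^\infty$
CR function on it, and a polynomially convex compact subset on which this
function is not a uniform limit of polynomials (Theorem \ref{T:cr}). The
subset is itself a smooth Levi-flat manifold with corners.
\item The obstruction can be computed. To a rotation invariant function in
$A(W)$ we assign a holomorphic function of one variable, its \emph{jump},
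which vanishes at a distinguished boundary point. The graph is holomorphically
convex in $\C^*\times\C^2$ exactly when the jump has no other zeros. It then
has the Mergelyan property exactly when the jump is outer (Theorem
\ref{T:graph}).
\end{enumerate}
Thus Sibony's question has a negative answer for domains embedded with
codimension one. We do not address his question as it was posed, for open
subsets of $\C^n$.

The domain $W$ is the worm of Diederich and Forn\ae ss \cite{DF}. Its closure
has no basis of Stein neighborhoods, because a family of annuli joins two of
its sheets. Passing to a graph pulls the sheets apart and destroys the annuli.
We pull them apart by a function with a singular inner factor. Such a gap
restores convexity, but it is so narrow that approximation still fails. The
idea of tying two distant parts of a set together by an annulus is Kallin's.
Singular inner functions were used as an obstruction to generating the disk
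algebra by Wermer \cite{We}.

\section{Jumps}

Everything in this section concerns one variable. Let $\Lambda$ be the Riemann
surface of $\log w$, with coordinates $(r,\phi)$ and $w=re^{i\phi}$. Fix a
continuous function $\Phi$ on $(0,2]$ such that
\begin{equation}\label{e:Phi}
\Phi\ge 5\pi/4,\qquad \sup\Phi<2\pi .
\end{equation}
Let $\Si$ be the set $\{0<r\le2,\ |\phi|\le\Phi(r)\}\sbs\Lambda$, compactified
by a point $o$ at which $w=0$. The function $w^{1/4}$ maps $\Si$
homeomorphically onto a closed Jordan domain in the closed right half-plane.
Let $A(\Si)$ be the algebra of continuous functions on $\Si$ which are
holomorphic in the interior. Polynomials in $w^{1/4}$ are dense in it.

The function $w$ maps $\Si$ onto the disk $\{|w|\le2\}$ and covers a part of
it twice. To describe this part we introduce the closed Jordan domain
\[\Om=\{\tau=re^{i\psi}:\ 0<r\le2,\ |\psi|\le\Phi(r)-\pi\}\cup\{0\}\sbs\C .\]
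For $\tau\in\Om\sm\{0\}$ the points $\tau_\pm=(r,\psi\pm\pi)$ belong to $\Si$
and lie over $w=-\tau$. Every pair of distinct points of $\Si$ with the same
$w$ has this form. The \emph{jump} of $h\in A(\Si)$ is
\[Jh(\tau)=h(\tau_+)-h(\tau_-),\qquad Jh(0)=0 .\]
It belongs to the ideal $A_0(\Om)$ of functions in $A(\Om)$ vanishing at $0$.
We have
\begin{equation}\label{e:leib}
J(h_1h_2)=h_1(\tau_+)Jh_2+h_2(\tau_-)Jh_1 .
\end{equation}
In particular, $J(p(-w)h)=p\,Jh$ for every polynomial $p$.

Let $Q=\{r\le2,\ |\psi|\le\pi/8\}\sbs\Om$. We fix a smooth function
$\chi(\psi)$ with values in $[0,1]$, equal to $0$ for $\psi\le-\pi/8$ and to
$1$ for $\psi\ge\pi/8$.

\begin{Lemma}\label{L:dist}
There is a constant $C$ such that for every $h\in A(\Si)$
\[\dist(h,\C[w])\le \|Jh\|_\Om+C\sup_{Q\sm\{0\}}|Jh(\tau)/\tau| .\]
\end{Lemma}

\begin{proof}
We may assume that the supremum is finite. Define a function $\tilde h$ on the
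disk $\{|w|\le2\}$ by $\tilde h(0)=h(o)$, by $\tilde h(re^{i\phi})=h(r,\phi)$
for $|\phi|\le7\pi/8$, and by
\[\tilde h(-\tau)=(1-\chi(\psi))h(\tau_+)+\chi(\psi)h(\tau_-),
\qquad \tau\in Q\sm\{0\}.\]
It is continuous, and $|h-\tilde h(w)|\le\|Jh\|_\Om$ on $\Si$. On the
punctured open disk it is smooth, and $\ovr\bd\tilde h$ equals
$-Jh\,\ovr\bd\chi$ on $-Q$ and $0$ elsewhere. Since $|\ovr\bd\chi|\le C/r$,
the Cauchy transform $u$ of $\bd\tilde h/\bd\ovr w$ over the disk is
continuous and $|u|\le C\sup_Q|Jh/\tau|$. The function $\tilde h-u$ is
continuous on the closed disk and holomorphic inside, so it is a uniform limit
of polynomials.
\end{proof}

Let $\lambda$ be a conformal mapping of the interior of $\Om$ onto the right
half-plane which is real on the real axis and sends $0$ to $\infty$. Suppose
that $F\in A_0(\Om)$ has no zeros in $\Om\sm\{0\}$. The singular measure of
$F$ is carried by its boundary zeros, so the inner factor of $F$ is
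$e^{-c\lambda}$ for some $c=c(F)\ge0$. Thus $F$ is outer if and only if $c=0$.
By the Beurling--Rudin theorem (\cite{Ru}, \cite[Chapter 6]{Ho}) the closed
ideal of $A(\Om)$ generated by $F$ is
\[I_c=e^{-c\lambda}A_0(\Om).\]
Polynomials are dense in $A(\Om)$, so $\C[\tau]F$ is dense in $I_c$.

\begin{Lemma}\label{L:decay}
If $c>0$, then there are $b,C>0$ such that
\[|v(\tau)|\le C\|v\|_\Om\exp(-b|\tau|^{-1/2}),\qquad v\in I_c,\quad
\tau\in Q\sm\{0\}.\]
\end{Lemma}

\begin{proof}
The maximum principle gives $|v|\le\|v\|_\Om e^{-c\re\lambda}$. Since $\Om$
misses the negative real axis, $m=(\lambda^{-1})^{-1/2}$ maps the right
half-plane into itself, and it is real on the real axis. By Harnack's
inequality $m(x)\le m(1)x$ for $x\ge1$. Hence $r^{-1/2}\le m(1)\lambda(r)$ for
small $r>0$. The domain $\Om$ contains the sector $\{r\le2,\ |\psi|\le\pi/4\}$.
So another application of Harnack's inequality gives
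$\re\lambda(\tau)\ge b'|\tau|^{-1/2}$ for small $\tau\in Q$, with $b'>0$.
\end{proof}

For $g\in A(\Si)$ let $P_g$ be the closure of $\C[w,g]$ in $A(\Si)$.

\begin{Theorem}\label{T:curve}
Let $g\in A(\Si)$. Suppose that $F=Jg$ has no zeros in $\Om\sm\{0\}$ and let
$c=c(F)$. Then
\[P_g=\{h\in A(\Si):\ Jh\in I_c\},\]
and every character of $P_g$ is the evaluation at a unique point of $\Si$.
\end{Theorem}

\begin{proof}
By (\ref{e:leib}) the right side is a closed algebra containing $w$ and $g$,
so it contains $P_g$. The functions $w$ and $g$ separate the points of $\Si$,
which gives the uniqueness. Now let $Jh\in I_c$ and choose polynomials $p_k$
such that $v_k=Jh-p_kF\to0$ uniformly on $\Om$.

Suppose first that $c=0$. Then $I_c=A_0(\Om)$ and $h\in A(\Si)$ is arbitrary.
The jump of $w(h-p_k(-w)g)$ is $-\tau v_k$, so $wh\in P_g$ by Lemma
\ref{L:dist}. If $h(o)=0$, then $wh/(w^{1/4}+\eps)^4\to h$ uniformly as
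$\eps\to0^+$. Therefore $P_g=A(\Si)$. This is a copy of the disk algebra, and
its characters are evaluations.

Suppose now that $c>0$. Lemmas \ref{L:dist} and \ref{L:decay} give
\begin{equation}\label{e:dist}
\dist(h_1,\C[w])\le C\|Jh_1\|_\Om\qquad\text{whenever }Jh_1\in I_c .
\end{equation}
Taking $h_1=h-p_k(-w)g$ we see that $h$ is in the closure of $\C[w]+\C[w]g$.
This proves the formula for $P_g$. It also shows that for every $a\in\C$ the
quotient $P_g/\ovr{(w-a)P_g}$ is spanned by $1$ and $g$.

Let $m$ be a character of $P_g$ and $a=m(w)$. Then $|a|\le2$ and $m$ factors
through this quotient. Distinct characters are linearly independent. If
$-a=\tau\in\Om\sm\{0\}$, then the evaluations at $\tau_+$ and $\tau_-$ are two
distinct characters of the quotient, so $m$ is one of them.

For all other $a$ the function $F$ lies in the closure of $(\tau+a)\C[\tau]F$.
If $-a\notin\Om$, this holds because $1/(\tau+a)\in A(\Om)$. If $a=0$, it
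holds because $\tau F/(\tau^{1/2}+\eps)^2\to F$. By (\ref{e:dist}) the
function $g$ then lies in the closure of $\C[w]+(w-a)\C[w]g$. So the quotient
is spanned by $1$, and $m$ is the evaluation at the point of $\Si$ over $a$.
\end{proof}

We will also need to prescribe jumps. Call a function $g\in A(\Si)$
\emph{smooth} if it is holomorphic near $\Si\sm\{o\}$ and all derivatives
$d^kg/dw^k$ extend continuously to $o$.

\begin{Lemma}\label{L:presc}
Let $F$ be holomorphic on $\{0<r<3,\ |\psi|<\pi\}$. Suppose that $F$ and all
its derivatives are $O(r^N)$ on $\Om\sm\{0\}$ for every $N$. Then $F=Jg$ for a
smooth $g\in A(\Si)$.
\end{Lemma}

\begin{proof}
On $\{0<r<3,\ |\phi|<2\pi\}\sbs\Lambda$ define a $C^\infty$ function by
\[\tilde g=\begin{cases}
\chi(\phi-\pi)F(-w),&\phi\ge7\pi/8,\\
0,&|\phi|\le7\pi/8,\\
(\chi(\phi+\pi)-1)F(-w),&\phi\le-7\pi/8 .
\end{cases}\]
Then $\tilde g(\tau_+)-\tilde g(\tau_-)=F(\tau)$, and all derivatives of
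$\tilde g$ tend to $0$ at $o$ within $\Si$. The form $\ovr\bd\tilde g$
vanishes unless $|\arg(-w)|\le\pi/8$, and over this sector it equals
$F\,\ovr\bd\chi$ on both sheets. Hence it is the pullback of a form on the
disk $\{|w|<3\}$. This form is $C^\infty$ because $F$ is flat at $0$. Write it
as $\ovr\bd u$, where $u$ is $C^\infty$ on the disk, and take
$g=\tilde g-u(w)$.
\end{proof}

Our test function will be
\begin{equation}\label{e:f}
f=\exp(-w^{-1/4}).
\end{equation}
By (\ref{e:Phi}) it is a smooth element of $A(\Si)$. For $r>0$ we have
\begin{equation}\label{e:Jf}
Jf(r)=2ie^{-t}\sin t,\qquad t=r^{-1/4}/\sqrt2 .
\end{equation}
By Lemma \ref{L:decay}, $Jf\notin I_c$ when $c>0$.

\section{Stein neighborhoods}

Let $\beta=5\pi/4$. Choose an even convex $C^\infty$ function $\eta$ on
$\mathbb R$ which vanishes on $[-\beta,\beta]$ and satisfies
\begin{equation}\label{e:eta}
\eta(\beta+x)=\exp(-x^{-1/2})\ \text{ for small }x>0,\qquad \eta(11\pi/8)>1 .
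\end{equation}
For $z\in\C^*$ we write $\theta=\log|z|^2$. The worm domain is
\[W=\{\rho<0\}\sbs\C^*\times\C,\qquad
\rho(z,w)=|w|^2-2\re(we^{-i\theta})+\eta(\theta).\]
It is a bounded domain with $C^\infty$ boundary. It is pseudoconvex because
locally
\[e^{2\arg z}\rho=|we^{-i\log z}|^2-2\re(we^{-2i\log z})
+\eta(\theta)e^{2\arg z}\]
is plurisubharmonic (compare \cite{DF}). The set $\ovr W\cap\{w=0\}$ is the
annulus $R=\{|\theta|\le\beta\}$.

If $(z,w)\in\ovr W$ and $w\ne0$, then $\re(we^{-i\theta})>0$. So $w$ has a
unique argument $\phi$ with $|\phi-\theta|<\pi/2$, and we put
$\sigma(z,w)=(|w|,\phi)\in\Lambda$. On $R$ we put $\sigma=o$. In these
coordinates $\ovr W\sm R$ is given by
\begin{equation}\label{e:W}
\eta(\theta)\le2r-r^2,\qquad
|\phi-\theta|\le\arccos\frac{r^2+\eta(\theta)}{2r},
\end{equation}
and $W$ by the strict inequalities. For $0<r\le2$ the first inequality defines
a symmetric interval which contains $[-\beta,\beta]$ and depends continuously
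on $r$. Therefore
\[\Phi(r)=\max\Big\{\theta+\arccos\frac{r^2+\eta(\theta)}{2r}:\
\eta(\theta)\le2r-r^2\Big\}\]
is continuous, and $5\pi/4\le\Phi\le15\pi/8$. From now until the proof of
Theorem \ref{T:cr} the sets $\Si$ and $\Om$ are those defined by this $\Phi$.
By (\ref{e:W}), $\sigma$ maps $\ovr W$ continuously onto $\Si$ and maps $W$
holomorphically onto the interior of $\Si$. We identify $h\in A(\Si)$ with
$h\circ\sigma\in A(W)$. Smooth elements of $A(\Si)$ then belong to
$A^\infty(W)$.

For $h\in A(W)$ and $k\in\mathbb Z$ let
\[h_k(z,w)=\frac{z^{-k}}{2\pi}\int_0^{2\pi}h(ze^{it},w)e^{-ikt}\,dt .\]

\begin{Lemma}\label{L:four}
The functions in $A(W)$ which are invariant under the rotations of $z$ are
exactly the elements of $A(\Si)$. In particular, $h_k\in A(\Si)$ for every
$h\in A(W)$, and polynomials in $z$, $1/z$ and $w^{1/4}$ are dense in $A(W)$.
\end{Lemma}

\begin{proof}
The function $r^2-2r\cos(\phi-\theta)+\eta(\theta)$ is strictly convex in
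$\theta$ for $|\theta-\phi|<\pi/2$. So a fiber of $\sigma$ other than $R$ is a
circle or a closed annulus whose interior lies in $W$. A function $h\in A(W)$
is holomorphic inside $R$ as well. Indeed, near a point with $\theta=\theta_0$
it is the uniform limit of $h(z,\eps e^{i\theta_0})$ as $\eps\to0^+$.

Hence an invariant function is constant on the fibers of $\sigma$ and descends
to an element of $A(\Si)$. The functions $h_k$ are invariant, and the Fej\'er
means of $\sum z^kh_k$ converge to $h$ uniformly.
\end{proof}

Let $X=\C^*\times\C^2$. All hulls in this section are taken with respect to
the algebra $\mathcal O(X)$ of holomorphic functions on $X$. We will use
Rossi's local maximum principle \cite{Ro}: if $U$ is a relatively open subset
of the hull of a compact set $Y$, and $U\cap Y=\emptyset$, then every
$v\in\mathcal O(X)$ satisfies $|v|\le\max_{\bd U}|v|$ on $U$. Here $\bd U$ is
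the boundary relative to the hull.

The next lemma holds for any $\Phi$ satisfying (\ref{e:Phi}).

\begin{Lemma}\label{L:hull}
Let $g$ be as in Theorem \ref{T:curve}, and regard $\C^*\times\Si$ as a subset
of $X$ by means of the embedding $(z,w,g)$. Let $Y\sbs\C^*\times\Si$ be
compact. Then its hull $\hat Y$ lies in $\C^*\times\Si$ and has the following
properties.
\begin{enumerate}
\item If $q$ is holomorphic on $\C^*\times\Lambda$ and bounded on
$\hat Y\cap\{w\ne0\}$, then $|q|\le\sup_{Y\cap\{w\ne0\}}|q|$ on this set.
\item If $Y\cap\{w=0\}=R\times\{o\}$ and $\hat Y\sm Y\sbs\{w=0\}$, then
$\hat Y=Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The last two coordinates of a point of $\hat Y$ define a character of $P_g$.
So $\hat Y\sbs\C^*\times\Si$ by Theorem \ref{T:curve}.

(1) Let $u=wq^N$, extended by $0$ to $\{w=0\}$. It is continuous on $\hat Y$.
It suffices to show that $\max_{\hat Y}|u|=\max_Y|u|$, for then we can take
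$N$-th roots and let $N\to\infty$.

If this fails, then the compact set $Z\sbs\hat Y$ where $|u|$ is maximal meets
neither $Y$ nor $\{w=0\}$. Let $y$ be a point of $Z$ farthest from the origin
of $\C^3$. Take a neighborhood $U$ of $y$ in $\hat Y$, disjoint from $Y$, and
so small that $u$ is a uniform limit of polynomials in $z,w$ on $\ovr U$. Put
\[v(x)=\big(u(x)/u(y)\big)^k\exp\langle x-y,y\rangle .\]
The modulus of the exponential is less than $1$ on $Z\sm\{y\}$. By compactness
$\max_{\bd U}|v|<1=v(y)$ for large $k$. Approximating $v$ on $\ovr U$ by
polynomials, we contradict Rossi's principle.

(2) The set $U=\hat Y\sm Y$ is relatively open and $\bd U\sbs R\times\{o\}$.
Rossi's principle for $z$ and $1/z$ gives $U\sbs R\times\{o\}\sbs Y$. Hence
$U$ is empty.
\end{proof}

For $g\in A(W)$ let $\Gamma_g\sbs X$ be its graph over $\ovr W$. We identify
functions on $\Gamma_g$ with functions on $\ovr W$. Near a boundary point of
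$W$ a function in $A(W)$ is the uniform limit of its translates along the
normal at this point. Consequently $H_{loc}(\Gamma_g)=A(W)$. We say that
$\Gamma_g$ has the \emph{Mergelyan property} if $H(\Gamma_g)=A(W)$.

Poletsky's theorem does not apply to $\Gamma_g$, since $\ovr W$ has no basis
of Stein neighborhoods. For invariant $g$ the situation is as follows.

\begin{Theorem}\label{T:graph}
Let $g\in A(W)$ be invariant under the rotations of $z$. The graph $\Gamma_g$
is $\mathcal O(X)$-convex if and only if $Jg$ has no zeros in $\Om\sm\{0\}$.
In this case $\Gamma_g$ has a basis of Stein neighborhoods and, with
$c=c(Jg)$,
\begin{equation}\label{e:H}
H(\Gamma_g)=\{h\in A(W):\ Jh_k\in I_c\text{ for all }k\in\mathbb Z\}.
\end{equation}
In particular, such a graph has the Mergelyan property if and only if $Jg$ is
outer.
\end{Theorem}

\begin{proof}
Suppose that $Jg(\tau)=0$, where $\tau=re^{i\psi}\ne0$. The curve
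$\C^*\times\{(-\tau,g(\tau_+))\}$ then contains two circles of $\Gamma_g$, one
with $\theta>\psi+\pi/2$ and one with $\theta<\psi-\pi/2$. The annulus between
them lies in the hull. At its points with $\theta=\psi$ we have $\rho>0$, so
$\Gamma_g$ is not convex.

Suppose that $Jg$ has no zeros in $\Om\sm\{0\}$, and apply Lemma \ref{L:hull}
to $Y=\Gamma_g$. Let $y\in\hat Y$ with $w(y)\ne0$. By part (1),
$|q(y)|\le\|q\|_{\ovr W}$ for every polynomial $q$ in $z$, $1/z$ and
$w^{1/4}$. By Lemma \ref{L:four} the evaluation at $y$ extends to a character
of $A(W)$. Hakim and Sibony \cite{HS} proved that for a bounded pseudoconvex
domain $D$ with $C^\infty$ boundary every character of $A(D)$ is the
evaluation at a point of $\ovr D$. So there is a point of $Y$ where $z$ and
$w^{1/4}$ take the same values as at $y$. This means that $y\in Y$. Now part
(2) gives $\hat Y=Y$.

An $\mathcal O(X)$-convex compact set has a basis of Stein neighborhoods. By
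the Oka--Weil theorem $H(\Gamma_g)$ is the closed algebra generated by $z$,
$1/z$, $w$ and $g$. By Fej\'er's theorem it consists of all $h\in A(W)$ with
$h_k\in P_g$ for every $k$. So (\ref{e:H}) follows from Theorem \ref{T:curve}.
If $c=0$, then the condition in (\ref{e:H}) always holds. If $c>0$, then it
fails for the function (\ref{e:f}).
\end{proof}

\section{Applications}

We first explain how to pass from $X$ to $\C^3$. Let $g$ be a continuous
function on a compact set $L\sbs\C^*\times\C$ whose graph is
$\mathcal O(X)$-convex. Choose $\eps>0$ so that $|\eps zg|<1$ on $L$, and set
\begin{equation}\label{e:G}
G=1/z+\eps g .
\end{equation}
The graph $K$ of $G$ is the image of the graph of $g$ under an automorphism of
$X$. So it is $\mathcal O(X)$-convex and has the same algebras $H$ and
$H_{loc}$. Since $|zG-1|<1$, the function $1/z=G/(zG)$ is a uniform limit of
polynomials on $K$. Hence polynomials and $\mathcal O(X)$ have the same
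closure on $K$. The spectrum of this closure is $K$, so $K$ is polynomially
convex.

Our first application is the main result of the paper.

\begin{Theorem}\label{T:main}
There are $G,f\in A^\infty(W)$ with the following properties. The graph
$K\sbs\C^3$ of $G$ over $\ovr W$ is polynomially convex. The function $f$ does
not belong to the closure of $H(K)$ in $L^1(W)$. In particular, $K$ does not
have the Mergelyan property.
\end{Theorem}

\begin{proof}
The proof has three steps. In the first we find the shape of $\Om$ near $0$.
Let $x=\log(3/r)$. On $\ovr W$ we have $\eta(\theta)\le2r$, so by
(\ref{e:eta})
\begin{equation}\label{e:upper}
\Phi(r)-\pi\le3\pi/4+O(x^{-2}),\qquad r\to0 .
\end{equation}

For a bound in the other direction let $d=(2\log(1/r))^{-2}$, so that
$\eta(\beta+d)=r^2$ for small $r$. If $|\phi|\le7\pi/4$, then there is
$\theta$ with $|\theta|\le\beta+d$ and $|\phi-\theta|\le\pi/2-d$. At the
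corresponding points
\[-\rho\ge2r\sin d-2r^2\ge r^2\]
when $r$ does not exceed some $r_0>0$. So these points lie in $W$, at a
distance from $\bd W$ which is at least a constant multiple of $r^2$. It
follows that $\Om$ contains the sector
$T=\{0<r\le r_0,\ |\psi|\le3\pi/4\}$. The mean value inequality gives
\begin{equation}\label{e:L1}
|Jh_0(\tau)|\le C|\tau|^{-8}\|h\|_{L^1(W)},\qquad h\in A(W),\quad\tau\in T .
\end{equation}

In the second step we choose the jump. On $\{0<r<3,\ |\psi|<\pi\}$ let
\[E(\tau)=\tau^{-2/3}\exp\big((\log(3/\tau))^{-1/2}\big),\qquad F=e^{-E},\]
with the principal branches. Since $\log(3/\tau)=x-i\psi$ has positive real
part, $|E|\ge r^{-2/3}$. Moreover,
\[\arg E=-\psi\Big(\frac23-\frac12x^{-3/2}\Big)+O(x^{-5/2}).\]
By (\ref{e:upper}) we get on $\Om$
\[|\arg E|\le\frac\pi2-\frac{3\pi}8x^{-3/2}+O(x^{-2}).\]
Hence $\re E\ge r^{-2/3}x^{-3/2}$ on $\Om$ for small $r$. Each derivative of
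$E$ grows at most like a power of $1/r$. So Lemma \ref{L:presc} applies and
gives a smooth $g$ with $Jg=F$.

The function $F$ has no zeros in $\Om\sm\{0\}$. By Theorem \ref{T:graph} the
graph $K$ of the function $G$ in (\ref{e:G}) is polynomially convex, and
polynomials in $z$, $1/z$, $w$ and $g$ are dense in $H(K)$.

In the third step we estimate such a polynomial $h$. Its coefficient $h_0$ is
a polynomial in $w$ and $g$. By (\ref{e:leib}) the quotient $Jh_0/F$ is
bounded. Consider on $T$ the function
\[v(\tau)=\tau^8Jh_0(\tau)\exp(\tau^{-2/3}).\]
The exponential has modulus $1$ on the rays $\psi=\pm3\pi/4$ and is bounded on
the arc $r=r_0$. So by (\ref{e:L1}) we have $|v|\le C\|h\|_{L^1(W)}$ on
$\bd T\sm\{0\}$, where $C$ does not depend on $h$.

On the real axis $v$ is bounded, because $E(r)\ge r^{-2/3}$. In each half of
$T$ it is $O(\exp(r^{-2/3}))$. These halves have opening $3\pi/4$ and
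$2/3<4/3$, so the Phragm\'en--Lindel\"of theorem shows that $v$ is bounded on
$T$. Therefore $|v|\le C\|h\|_{L^1(W)}$ on all of $T$. In particular,
\[|Jh_0(r)|\le C\|h\|_{L^1(W)}\,r^{-8}\exp(-r^{-2/3}),\qquad 0<r\le r_0 .\]
By (\ref{e:L1}) this inequality persists for every $h\in A(W)$ in the
$L^1$-closure of $H(K)$. By (\ref{e:Jf}) it fails for
$f=\exp(-w^{-1/4})\in A^\infty(W)$.
\end{proof}

The same domain also has polynomially convex graphs with the Mergelyan
property. So this property depends on the embedding, and there is a continuum
of possible algebras.

\begin{Corollary}
There are functions $G_s\in A^\infty(W)$, $s\ge0$, whose graphs $K_s$ are
polynomially convex and satisfy
\[H(K_0)=A(W),\qquad H(K_t)\subsetneq H(K_s)\quad\text{for }t>s .\]
If $s>0$ and $M$ is a complex manifold of positive dimension, then there is a
mapping of $K_s$ into $M$ which can be approximated by holomorphic mappings
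locally but not globally.
\end{Corollary}

\begin{proof}
On $\Om$ the function $\tau^{-1/2}$ takes values in a sector of opening less
than $\pi$. Its modulus is thus bounded by a multiple of its real part, so it
belongs to the Hardy class $H^1$. Therefore $\exp(-\tau^{-1/2})$ is outer. By
Theorems \ref{T:graph} and \ref{T:main} the number $c_1=c(e^{-E})$ is
positive.

Lemma \ref{L:presc} gives smooth functions $g_s$ with
$Jg_s=\exp(-\tau^{-1/2}-sE)$. Then $c(Jg_s)=sc_1$. Define $G_s$ by
(\ref{e:G}). The equality and the inclusions follow from (\ref{e:H}). The
inclusions are strict because $g_s\in H(K_s)\sm H(K_t)$.

For the last statement take the mapping which is given by
$(\delta f,0,\dots,0)$ in a coordinate ball of $M$, where $\delta>0$ is small.
\end{proof}

The last application concerns CR functions. By the theorem of Baouendi and
Treves \cite{BT} a continuous CR function on a smooth CR submanifold of $\C^n$
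is locally a uniform limit of polynomials. The natural candidates for a global
statement are the polynomially convex compact subsets, as in the Oka--Weil
theorem. We test them on the hypersurface
\[N=\{(z,w,\zeta)\in\C^3:\ |\theta|<2\pi,\ \im(we^{-i\theta})=0\}.\]
It is real analytic and Levi-flat, since it is given locally by
$\im(we^{-2i\log z})=0$. Its factor in $\C^2$ is the Levi-flat hypersurface
associated with the worm (see \cite[Section 8]{FL}).

\begin{Theorem}\label{T:cr}
There are a $C^\infty$ CR function $f$ on $N$ and a polynomially convex
compact set $K\sbs N$ such that $f\notin H(K)$. The set $K$ is a $C^\infty$
Levi-flat CR manifold with corners, diffeomorphic to the product of an annulus
and an interval.
\end{Theorem}

\begin{proof}
On $N$ we have $w=te^{i\theta}$ with $t\in\mathbb R$. Put
$f=\exp(-t^{-1/4}e^{-i\theta/4})$ for $t>0$ and $f=0$ for $t\le0$. This
function is $C^\infty$ because $|\theta|<2\pi$. Where $t\ne0$ it is locally
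the restriction of a holomorphic function of $w$. So it is CR on $N$.

Now we use Section 2 with $\Phi\equiv5\pi/4$. Then $\Om$ is the sector
$\{r\le2,\ |\psi|\le\pi/4\}$. Let
\[L=\{(z,re^{i\theta}):\ z\in R,\ 0\le r\le2\}.\]
Setting $\phi=\theta$ we get a continuous mapping of $L$ onto $\Si$, by which
we regard elements of $A(\Si)$ as functions on $L$. In this way $f$ becomes
the function (\ref{e:f}).

Take $F=\exp(-\tau^{-2}-\tau^{-1/2})$. Since $\re\tau^{-2}\ge0$ on $\Om$,
Lemma \ref{L:presc} gives a smooth $g$ with $Jg=F$. The function
$\re\tau^{-2}$ is bounded on $\bd\Om\sm\{0\}$ and unbounded in $\Om$. So
$\exp(-\tau^{-2})$ is not outer, and $c(F)>0$.

Let $Y$ be the graph of $g$ over $L$. The function $q=z^2w^{i}$ is holomorphic
on $\C^*\times\Lambda$ and $|q|=e^{\theta-\phi}$. Part (1) of Lemma
\ref{L:hull}, applied to $q$ and $1/q$, shows that $\theta=\phi$ on
$\hat Y\cap\{w\ne0\}$. So this set lies in $Y$, and part (2) gives $\hat Y=Y$.

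Define $G$ by (\ref{e:G}) and let $K\sbs N$ be its graph over $L$. Then $K$ is
polynomially convex. It is a smooth Levi-flat manifold with corners, because
$G$ is a smooth CR function on $L$. If $f$ belonged to $H(K)$, then it would
be a uniform limit on $L$ of polynomials in $z$, $1/z$, $w$ and $g$. Averaging
them over the rotations of $z$ we would get $f\in P_g$. This contradicts
Theorem \ref{T:curve}, since $Jf\notin I_{c(F)}$.
\end{proof}

Thus in approximation theorems for smooth CR functions, such as the one in
\cite{Fr}, holomorphic convexity has to be understood in a quantitative sense.
The mere existence of Stein neighborhoods is not enough.

\end{document}
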